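# A gap theorem for quasi-isometries of the asymptotic pants complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fossas and Nguyen proved that the automorphism group of the asymptotic pants complex is $\mathcal T\rtimes\mathbb Z/2$, where $\mathcal T$ is Thompson's group. We show that this rigidity persists at large scale. Every quasi-isometry with multiplicative constant at most $1+10^{-6}$ and arbitrary additive constant $C$ is within $1140\,C$ of a unique element of $\mathcal T\rtimes\mathbb Z/2$. A bound on the multiplicative constant is necessary: there are continuum many pairwise inequivalent 2-bi-Lipschitz involutions at infinite distance from every automorphism.

## 1. Introduction

Let $V$ be the set of dyadic points of $S^1=\mathbb R/\mathbb Z$. An *arc* $pq$ is a pair of distinct points of $V$, drawn as a geodesic of the hyperbolic disc. Let $E$ be the triangulation whose arcs join the endpoints of the standard dyadic intervals.

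Let $X$ be the set of maximal families of pairwise non-crossing arcs that differ from $E$ in finitely many arcs. A *flip* replaces one diagonal of a quadrilateral by the other, and $d(x,y)$ is the least number of flips leading from $x$ to $y$. The resulting graph is the 1-skeleton of the asymptotic pants complex $\mathcal C$ of [FN, §3].

Let $\mathcal T^\pm=\mathcal T\rtimes\mathbb Z/2$ be the group of piecewise affine homeomorphisms of $S^1$ that preserve $V$, have finitely many breakpoints, all dyadic, and have slopes $\pm2^k$. It acts on $X$ by isometries.

### Previous results

Fossas and Nguyen [FN] proved that $\operatorname{Aut}(\mathcal C)=\mathcal T^\pm$. This group had appeared as a symmetry group of an infinite associahedron in work of Kapoudjian [K]. Later papers determine the automorphisms of related complexes: the infinite associahedron [F], the infinite cyclohedron [FM], and the asymptotic pants complex of the Cantor tree surface [FuN]. Automorphisms of simultaneous flip graphs of infinite-type surfaces are studied in [B+]. For surfaces of finite type, injective simplicial maps of flip graphs are classified in [AKP] (with finitely many exceptions), and finite rigid sets are found in [S]. All these results concern maps that preserve the combinatorial structure exactly.

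In finite type, such theorems have large-scale versions. Apart from low-complexity cases, quasi-isometries of the curve complex [RS] and of the mapping class group [BKMM] are at bounded distance from mapping classes. These results do not apply to $X$, which is a union of finite flip graphs and contains isometric copies of $(\mathbb Z^n,\ell^1)$ for all $n$. To my knowledge no large-scale rigidity theorem was known for $X$, even for maps that preserve distances up to an additive constant.

### New results

A map $f:X\to X$ is a *$(\lambda,C)$-quasi-isometry* if every point is within $C$ of $f(X)$ and
$$\lambda^{-1}d(x,y)-C\le d(fx,fy)\le\lambda\, d(x,y)+C\qquad(x,y\in X).$$
Throughout, $\varepsilon=10^{-6}$.

**Theorem A.** *Let $C\ge0$ and let $f$ be a $(1+\varepsilon,C)$-quasi-isometry of $X$. There is a unique $h\in\mathcal T^\pm$ at bounded distance from $f$, and*
$$d(fx,hx)\le1140\,C\qquad\text{for all }x\in X.$$

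The case $C=0$ gives the theorem of Fossas and Nguyen, which our proof does not use. Note that $\varepsilon$ is independent of $C$, so $f$ may destroy all local structure up to an arbitrarily large scale. The linear dependence on $C$ is optimal, as one sees by moving a single point.

**Theorem B.** *There are 2-bi-Lipschitz bijections $f_I$ of $X$, indexed by $I\subseteq\mathbb N$, such that $f_If_J=f_{I\triangle J}$ and, for infinite $I$, $f_I$ is at infinite distance from every element of $\mathcal T^\pm$.*

Let $\mathrm{QI}(X)$ be the group of quasi-isometries modulo bounded distance. The *dilatation* of a class is the infimum of the multiplicative constants of its representatives. The two theorems give the following.

**Corollary.** *The group $\mathrm{QI}(X)$ has the cardinality of the continuum. Its elements of dilatation 1 form the subgroup $\mathcal T^\pm$, and every other element has dilatation at least $1+10^{-6}$.*

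The optimal threshold therefore lies in $[1+10^{-6},2]$. We do not determine it.

Section 3 extracts a circle homeomorphism $h$ from $f$. Section 4 shows that $f$ is at bounded distance from $h$. There we eliminate the additive error by moving in many distant places at once. Section 5 proves the linear bound, and Section 6 proves uniqueness and Theorem B.

Besides elementary facts about triangulated polygons, we use two standard facts [BH, III.H.1.7 and III.H.3.9]. A quasi-isometry of locally finite trees induces a homeomorphism of their spaces of ends. It also sends each line to within bounded Hausdorff distance of the corresponding line, with a bound depending only on its constants (the Morse lemma).

## 2. Flip geometry

For $x\in X$, the dual tree $x^*$ is trivalent. Its vertices are the triangles of $x$ and its edges are the arcs of $x$. Finite subtrees correspond to polygons. The triangles with a given vertex $p\in V$ form a line $\ell_p\subset x^*$.

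Write $\delta(x,y)=|x\setminus y|=|y\setminus x|$. In a polygon whose triangulations have $n$ diagonals, a triangulation with $r$ diagonals at $p$ is $n-r$ flips from the fan at $p$. Applying this to the polygons formed by the components of $x\setminus y$ in $x^*$ gives
$$\delta\le d\le2\delta .$$

Let $i(x,a)$ be the number of arcs of $x$ crossing the arc $a$. Then $i(\cdot,a)$ is 1-Lipschitz and vanishes exactly when $a\in x$. Also $i(x,pq)$ is the distance between $\ell_p$ and $\ell_q$ in $x^*$. For a finite non-crossing set $A$ of arcs, put
$$i(x,A)=\sum_{a\in A}i(x,a),\qquad X_A=\{x\in X:A\subseteq x\}.$$

**Fan moves.** Let $\gamma=(\Delta_0,\dots,\Delta_n)$ be a directed simple path in $x^*$, with edges $e_1,\dots,e_n$. Let $p$ be the vertex of $\Delta_0$ opposite $e_1$, and let $v_j$ be the vertex of $\Delta_j$ opposite $e_j$. Flipping $e_1,\dots,e_n$ in turn replaces $e_j$ by $b_j=pv_j$. This gives a geodesic $x=x_0,x_1,\dots,x_n=:x_\gamma$. The arc $b_j$ crosses $e_i$ exactly when $i\le j$.

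The next lemma rests on the normalisation argument of Sleator, Tarjan and Thurston [STT]; see also [DP].

**Lemma 1.**

(a) *There is a 1-Lipschitz map $\pi_A:X\to X_A$ with $d(x,\pi_Ax)\le i(x,A)$. For a single arc $a\notin x$ we have $\pi_ax=x_\gamma$, where $\gamma$ is the path of arcs crossing $a$, suitably directed.*

(b) *For all $u,v,z\in X$,*
$$2\,|(u\cap v)\setminus z|\le d(u,z)+d(z,v)-d(u,v).$$

*Proof.* (a) Let $a=pq$, and let $L,R$ be the components of $S^1\setminus\{p,q\}$. We may work in a large finite polygon. Collapsing the vertices in $R$ to $p$ turns $x$ into a triangulation of the $L$-side of $a$. Collapsing those in $L$ to $p$ gives a triangulation of the $R$-side. Let $\pi_ax$ be their union. It is obtained from $x$ by replacing the triangles crossed by $a$ with the fan at $p$. So it equals $x_\gamma$, and $d(x,\pi_ax)=i(x,a)$.

A flip survives a collapse, as a flip, if the four vertices of its quadrilateral stay distinct. Otherwise it disappears. A flip surviving both collapses would have at most one vertex in $R\cup\{p\}$ and at most one in $L\cup\{p\}$, which is impossible. So $\pi_a$ is 1-Lipschitz. A flip that removes or creates $a$ survives neither collapse.

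Suppose $a'$ does not cross $a$. An arc of $\pi_ax$ crossing $a'$ is the collapse, onto the side containing $a'$, of an arc of $x$ crossing $a'$. Hence $i(\pi_ax,a')\le i(x,a')$. We may therefore take $\pi_A$ to be the composition of the $\pi_a$, $a\in A$, in a fixed order.

(b) Suppose a flip $w\to w'$ removes an arc $a\in v$. Then $\pi_aw'=w$. A geodesic from $w'$ to $v$ creates $a$ at some step, so $\pi_a$ shortens it. Thus $d(w',v)=d(w,v)+1$. A geodesic from $u$ to $z$ contains at least $|(u\cap v)\setminus z|$ such flips, and each of its other flips decreases the distance to $v$ by at most one. ∎

By (b), geodesics keep the arcs common to their endpoints. This gives the **product formula**: if $u,v$ agree outside finitely many polygons with disjoint interiors, whose sides lie in $u\cap v$, then $d(u,v)$ is the sum of the flip distances in these polygons.

Put $\langle u,v\rangle_x=d(x,u)+d(x,v)-d(u,v)$. The product formula implies
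$$\langle u,v\rangle_x>0\ \Longrightarrow\ \text{the subforests }x\setminus u\text{ and }x\setminus v\text{ of }x^*\text{ share a vertex.}\tag{1}$$

**Lemma 2.** *Let $x_0,\dots,x_n$ be a fan move. If $d(x_0,z)+d(z,x_n)\le n+e$, then $d(z,x_j)\le2e$ for some $j$.*

*Proof.* Let $c=|(x_0\cap x_n)\setminus z|$, and let $r$ be the number of arcs $e_i,b_i$ lying in $z$. Then
$$2c+2n-r=\delta(x_0,z)+\delta(x_n,z)\le n+e.$$
Let $j$ be the largest index with $b_j\in z$, or $0$ if there is none. Then $z$ contains no $e_i$ with $i\le j$, so all $r$ arcs lie in $x_j$. Hence $\delta(x_j,z)=c+n-r\le e$. ∎

## 3. The circle homeomorphism

Fix $f$ as in Theorem A. Write $u\sim u'$ if $d(fu,u')\le C$. Every point of $X$ occurs on each side of this relation. If $u\sim u'$ and $v\sim v'$, then
$$|d(u,v)-d(u',v')|\le\varepsilon\min\{d(u,v),d(u',v')\}+4C.\tag{2}$$
These properties are unchanged when the relation is reversed, and we use this symmetry several times.

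**Proposition 3.** *There are a homeomorphism $h$ of $S^1$ with $h(V)=V$ and a constant $B$ such that, whenever $x\sim y$ and $a$ is an arc,*
$$B^{-1}\bigl(1+i(x,a)\bigr)\le1+i(y,ha)\le B\bigl(1+i(x,a)\bigr).\tag{3}$$

*Proof.* Fix an integer $\rho\ge\max(1,5C)$ and put $N=10^4\rho$. By (2), distances up to $10^5\rho$ are changed by at most $\rho$. All distances in $X$ considered in Steps 1–5 are in this range. Call a directed path *admissible* if its length lies in $[100\rho,2N]$.

Fix $x\sim y$. For each admissible path $\gamma$ in $x^*$, choose $y'=y'(\gamma)$ with $x_\gamma\sim y'$. Let $n$ denote the length of $\gamma$.

**Step 1: the image of a fan move does not split.** *Suppose $d(y,y_0)+d(y',y_1)\le r\le200\rho$, and that $y_0,y_1$ agree outside polygons as in the product formula. Divide these polygons into two classes, contributing $d_1$ and $d_2$ to $d(y_0,y_1)$. Then*
$$\min(d_1,d_2)\le9r+14\rho.\tag{4}$$

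Let $z_k$ agree with $y_1$ on the $k$-th class and with $y_0$ elsewhere, and choose $w_k\sim z_k$. Then $|d(x,w_k)-d_k|\le r+\rho$, and
$$d(x,w_k)+d(w_k,x_\gamma)\le d_1+d_2+r+2\rho\le n+e,\qquad e:=2r+3\rho.$$
By Lemma 2, $w_k$ is within $2e$ of a point $x_{j_k}$ of the fan move, and so $|j_k-d_k|\le2e+r+\rho$. Therefore
$$d_1+d_2=d(z_1,z_2)\le\rho+4e+|j_1-j_2|\le|d_1-d_2|+18r+27\rho,$$
which gives (4).

**Step 2: a subtree associated with $\gamma$.** Apply (4), with $r=0$, to the components of $y\setminus y'$. Their contributions sum to at least $99\rho$. If each were at most $14\rho$, some subfamily would contribute an amount in $(14\rho,28\rho]$, contradicting (4). So one component contributes more than $14\rho$, and by (4) the others together contribute at most $14\rho$.

Call this component $S(\gamma)\subset y^*$. Let $\hat y=\hat y(\gamma)$ agree with $y'$ in its polygon and with $y$ elsewhere. Then $S(\gamma)$ has edge set $y\setminus\hat y$, and
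$$d(\hat y,y')\le14\rho,\qquad n-15\rho\le d(y,\hat y)\le n+\rho.\tag{5}$$
In particular $S(\gamma)$ has between $(n-15\rho)/2$ and $n+\rho$ edges.

For admissible $\gamma_1,\gamma_2$, (5) gives
$$\langle\hat y(\gamma_1),\hat y(\gamma_2)\rangle_y\ge\langle x_{\gamma_1},x_{\gamma_2}\rangle_x-59\rho.$$
By (1), the trees $S(\gamma_1)$ and $S(\gamma_2)$ therefore meet in each of the following cases.

* The path $\gamma_1$ is an initial segment of $\gamma_2$. Here $\langle x_{\gamma_1},x_{\gamma_2}\rangle_x\ge200\rho$.
* Both paths have length $n=100\rho$, and they differ by reversal or by sliding one step along a line. Their union is a polygon with at most $n+1$ diagonals, in which $x_{\gamma_1}$ is within one flip of a fan. So $d(x_{\gamma_1},x_{\gamma_2})\le n+2$ and $\langle x_{\gamma_1},x_{\gamma_2}\rangle_x\ge98\rho$.

Slides and reversals connect any two paths of equal length in a trivalent tree. Indeed, each path can be slid onto a ray from a fixed vertex $o$, and then back until it starts at $o$. Two paths starting at $o$ with different first edges lie on a common line. If their first edges agree, use a third path.

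Two admissible paths at distance at most one have only finitely many possible relative positions. Their trees $S(\cdot)$ are therefore at a distance bounded in terms of $\rho$.

For each triangle $\Delta$ of $x$, choose a path $\gamma$ of length $N$ starting at $\Delta$ and a vertex $\psi(\Delta)$ of $S(\gamma)$. We have shown that $\psi:x^*\to y^*$ is coarsely Lipschitz, and that $\psi(\Delta)$ is close to $S(\gamma_1)$ for every admissible $\gamma_1$ through $\Delta$. All constants depend only on $\rho$. Reversing the relation gives subtrees $S'(\gamma')\subset x^*$ and a map $\psi':y^*\to x^*$ with the same properties.

**Step 3: if $\gamma$ has length $N$, some arc $a\in\hat y$ has $i(y,a)\ge100\rho$.** The tree $S(\gamma)$ has $\nu\ge4992\rho$ edges. A tree with $\nu$ edges and degrees at most 3 has an edge with at least $\nu/3$ vertices on each side. So some $a\in\hat y$ cuts the polygon of $S(\gamma)$ into two polygons, each containing at least $\nu/3-1$ diagonals of $\hat y$. None of these diagonals lies in $y$.

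Suppose $i(y,a)<100\rho$. Apply Step 1 to these two polygons, with $y_0=\pi_ay$, $y_1=\hat y$ and $r=114\rho$. Each contributes at least $\nu/3-1-100\rho\ge1563\rho$, whereas (4) bounds the smaller contribution by $1040\rho$. This is a contradiction.

**Step 4: $\psi$ is a quasi-isometry.** With $\gamma$ and $a$ as in Step 3, the arcs of $y$ crossing $a$ form an admissible path $\gamma'\subseteq S(\gamma)$ with $y_{\gamma'}=\pi_ay$. Since $\pi_a$ fixes $\hat y$, we have $d(y_{\gamma'},\hat y)\le d(y,\hat y)\le N+\rho$.

Let $\hat x$ be the point associated with $\gamma'$ by the reversed Step 2, so that $x\setminus\hat x$ is the edge set of $S'(\gamma')$. By (5),
$$d(x,\hat x)\ge85\rho,\qquad d(\hat x,x_\gamma)\le15\rho+d(y_{\gamma'},y')\le N+30\rho.$$
Hence $\langle\hat x,x_\gamma\rangle_x\ge55\rho$, and $S'(\gamma')$ meets $\gamma$ by (1). It follows that $\psi'\psi$ is at bounded distance from the identity. By symmetry, so is $\psi\psi'$. Thus $\psi$ is a quasi-isometry with constants depending only on $\rho$.

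**Step 5: the map on ends is independent of $x$.** Any two dual trees agree outside finite subtrees, so they all have the same cyclically ordered Cantor set of ends $\Omega$. Taking $y=fx$, Step 4 gives a homeomorphism $H_x$ of $\Omega$.

Let $x,\tilde x$ be adjacent, and let $\gamma$ be a path of length $N$ avoiding the flipped quadrilateral. Then $x_\gamma$ and $\tilde x_\gamma$ are adjacent. So $d(fx,f\tilde x)\le2\rho$, and the two points $\hat y(\gamma)$ associated with $x$ and $\tilde x$ are within $30\rho$ of each other. The two trees $S(\gamma)$ have more than $32\rho$ edges, so they have an arc in common. Letting $\gamma$ tend to an end $\xi$ gives $H_x(\xi)=H_{\tilde x}(\xi)$. As $X$ is connected, $H=H_x$ does not depend on $x$.

**Step 6: descent to the circle.** The natural quotient map $\Omega\to S^1$ identifies the two ends of $\ell_p$ for each $p\in V$, and nothing else.

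Take two unlinked pairs of ends, with four distinct images in $S^1$. Arbitrarily many pairwise non-crossing arcs separate the two pairs. So, for suitable $x$, the two lines they span in $x^*$ are arbitrarily far apart. The constants in Step 4 do not depend on $x$. By the Morse lemma, the image pairs then span disjoint lines in $(fx)^*$, and hence are unlinked.

Such quadruples are dense, and linking is locally constant on quadruples of distinct ends. So $H$ sends all unlinked pairs to unlinked pairs. Exactly one of the three pairings of four ends is linked, so $H$ also preserves linked pairs. The two-point fibres of $\Omega\to S^1$ are exactly the pairs linked with no other pair. Thus $H$ permutes these fibres and induces a homeomorphism $h$ of $S^1$ with $h(V)=V$.

By the Morse lemma, $\psi(\ell_p)$ is at uniformly bounded Hausdorff distance from $\ell_{h(p)}$. Since $i(x,pq)$ is the distance between $\ell_p$ and $\ell_q$, this proves (3) for $y=fx$. Since $i(\cdot,ha)$ is 1-Lipschitz, enlarging $B$ gives (3) for all $x\sim y$. ∎

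## 4. The map $f$ is at bounded distance from $h$

Let $\Lambda\ge0$ be the least integer for which there is an $m_0$ with the following property:

> whenever $x\sim y$, at most $m_0$ arcs $a\in x$ have $i(y,ha)>\Lambda$, and at most $m_0$ arcs $b\in y$ have $i(x,h^{-1}b)>\Lambda$.

By (3), $\Lambda$ exists. For $u\sim u'$ and finite sets $F\subset u$, $F'\subset u'$, we get
$$i(u',hF)\le\Lambda|F|+Bm_0,\qquad i(u,h^{-1}F')\le\Lambda|F'|+Bm_0.\tag{6}$$

**Proposition 4.** $\Lambda=0$.

*Proof.* Suppose $\Lambda\ge1$. By minimality, after reversing the relation if necessary, there are pairs $x\sim y$ for which arbitrarily many arcs $a\in x$ satisfy $i(y,ha)\ge\Lambda$.

Put $s=6\Lambda$ and $M=101s$. Let $m$ be a large integer, and let $R$ be sufficiently large in terms of $m$, as specified in Step 2. Dual trees have bounded degree. So we can choose $x\sim y$ and a set $A\subset x$ of $m$ arcs, pairwise at distance more than $R$ in $x^*$, with $i(y,ha)\ge\Lambda$ for all $a\in A$.

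Below, $O(1)$ denotes a quantity bounded in terms of $C,B,\Lambda,m_0$ only. Put $z=\pi_{hA}y$ and choose $w\sim z$. We will construct a geodesic from $x$ leading away from $w$, and obtain incompatible estimates for the distance from $w$ to one of its points.

**Step 1: the geodesic.** Let $a=pq\in A$, and choose a triangle $pqv_0$ of $x$. On that side of $a$, let $v_0,v_1,v_2,\dots$ be the consecutive neighbours of $p$ in $x$, and let $v_0,v_{-1},v_{-2},\dots$ be those of $q$. Let $P_a$ be the polygon with cyclically ordered vertices $q,v_{-M},\dots,v_M,p$. The arcs $pv_j$ and $qv_k$ cross exactly when $j<k$. For large $R$, the polygons $P_a$ have no common triangles or sides.

For $|t|\le M$, let $\tau_t$ be the triangulation of $P_a$ containing
$$qv_j\ \ (j\le t)\qquad\text{and}\qquad pv_j\ \ (j\ge t).$$
Then $x$ induces $\tau_0$, and $\tau_t\to\tau_{t+1}$ is a flip. Given signs $\sigma_a=\pm1$ and $0\le t\le M$, let $x_t$ be obtained from $x$ by putting $\tau_{\sigma_at}$ in each $P_a$. Then $d(x_t,x_{t'})=m|t-t'|$. We claim that the signs can be chosen so that
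$$\delta(x_t,w)\ge mt+\tfrac13\delta(x,w)\qquad(0\le t\le M).\tag{7}$$

Fix $a$. Let $\mu_p$ and $\mu_q$ count the diagonals of $\tau_0$ at $p$ and at $q$, respectively, that are missing from $w$. Every arc $qv_k$ with $0<k\le M$ crosses every arc $pv_j$ with $-M\le j<0$. By symmetry, assume that $w$ contains no arc of the first kind, and $r$ arcs of the second.

These $r$ arcs together cross at least $r$ diagonals of $\tau_0$ at $q$, so $r\le\mu_q$. Thus $w$ misses at least $t+\mu_q$ diagonals of $\tau_t$, and at least $t+\mu_p-\mu_q$ diagonals of $\tau_{-t}$. Since
$$\max(\mu_q,\mu_p-\mu_q)\ge\tfrac13(\mu_p+\mu_q),$$
one sign works in $P_a$ for all $t$. The arcs of $x$ that are not diagonals of any $P_a$ lie in every $x_t$. Summing gives (7).

Fix these signs. Where $\sigma_a=-1$, exchange the names $p\leftrightarrow q$ and $v_j\leftrightarrow v_{-j}$. Now $x_t$ induces $\tau_t$ in every $P_a$.

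**Step 2: the image path.** For $t\in\{s,2s,\dots,M\}$, choose $y_t$ with $x_t\sim y_t$. Join consecutive points $y_t$ by geodesics, which we call *windows*. The 100 windows form a path $\Gamma$ of length
$$|\Gamma|\le(1+\varepsilon)100ms+O(1).\tag{8}$$
A flip of $\Gamma$ *belongs to* $a\in A$ if the arc it removes or creates crosses $hc$ for some side or diagonal $c$ of $P_a$.

The path $\Gamma$ lies in a ball about $y$ whose radius $L$ is bounded in terms of $m,\Lambda,C$, independently of $R$. Every arc $e$ occurring in $y$ or along $\Gamma$ has $i(y,e)\le L$. By (3), $h^{-1}e$ is contained in a path of at most $B(L+1)$ triangles of $x$. The two diagonals of a flip cross, and $h$ preserves crossing. So if $R$ is large enough compared with $B(L+1)+M$, then:

* each flip of $\Gamma$ belongs to at most one $a\in A$;
* each arc of $y$ crosses at most one arc of $hA$.

The second property gives $d(y,z)\ge\Lambda m$. By (2), $\delta(x,w)\ge\frac12(1-\varepsilon)\Lambda m-O(1)$. Hence (7) yields
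$$d(x_t,w)\ge mt+0.16\,\Lambda m-O(1).\tag{9}$$

**Step 3: many flips are forced.** For $t<t'$ in $\{s,2s,\dots,M\}$ and $a=pq\in A$, define:

* $U_a(t,t')$, the set of arcs of $y_t\setminus y_{t'}$ that end at $h(p)$ and cross $h(qv_{t'})$;
* $W_a(t,t')$, the set of arcs of $y_{t'}\setminus y_t$ that end at $h(q)$ and cross $h(pv_t)$.

We claim that for every $A'\subseteq A$,
$$\sum_{a\in A'}|U_a(t,t')|\ \ge\ |A'|\bigl((1-\varepsilon)(t'-t)-4\Lambda\bigr)-O(1),\tag{10}$$
and that the same bound holds for $W_a$.

Let $F=\{qv_{t'}:a\in A'\}$ and choose $u\sim\pi_{hF}y_t$. There are $|A'|(t'-t)$ arcs of $x_t$ crossing $F$. So Lemma 1(a), (2) and (6) give
$$|A'|(t'-t)\le d(x_t,\pi_Fu)\le d(x_t,u)+i(u,F)\le(1+\varepsilon)\,i(y_t,hF)+\Lambda|A'|+O(1).$$
Hence $i(y_t,hF)\ge|A'|\bigl((1-\varepsilon)(t'-t)-\Lambda\bigr)-O(1)$.

An arc crossing $h(qv_{t'})$ either ends at $h(p)$, or crosses $h(pq)$ or $h(pv_{t'})$. Both $pq$ and $pv_{t'}$ lie in $x_t$. By (6), the latter cases account for at most $2\Lambda|A'|+O(1)$ of the crossings counted by $i(y_t,hF)$. Since $F\subset x_{t'}$, arcs that also lie in $y_{t'}$ account for at most $\Lambda|A'|+O(1)$ more. This proves (10). Exchanging the roles of $(p,t)$ and $(q,t')$ gives the bound for $W_a$.

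**Step 4: some $y_t$ is close to $X_{hA}$.** Call a flip of $\Gamma$ *good* if it removes an arc of some $U_a(s,M)$ and creates an arc of some $W_{a'}(s,M)$. Otherwise call it *bad*.

For a good flip, Step 2 gives $a=a'$. One diagonal of its quadrilateral ends at $h(p)$ and the other at $h(q)$, so $ha$ is a side of that quadrilateral. Thus *a good flip belonging to $a$ can occur only while $ha$ is present*.

Every arc of $U_a(s,M)$ is removed, and every arc of $W_a(s,M)$ is created, by a flip belonging to $a$. By (8) and (10), the number of bad flips is at most
$$2|\Gamma|-\sum_a|U_a(s,M)|-\sum_a|W_a(s,M)|\le(400\varepsilon s+8\Lambda)m+O(1).$$
So some window, from $y_t$ to $y_{t+s}$ say, contains at most $0.081\,\Lambda m+O(1)$ bad flips. Let $\beta_a$ be the number of these that belong to $a$.

If $ha$ is present somewhere in this window, then each arc of $y_t$ crossing $ha$ is removed in the window. The flip removing it belongs to $a$ and is bad. So $i(y_t,ha)\le\beta_a$.

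Let $A'$ consist of the remaining $a\in A$. Every flip in the window belonging to such an $a$ is bad. By (10), $s=6\Lambda$ and (6),
$$\sum_{a\in A'}\beta_a\ge\sum_{a\in A'}|U_a(t,t+s)|\ge\Lambda|A'|-O(1)\ge i(y_t,hA')-O(1).$$
Adding the two cases gives $i(y_t,hA)\le0.081\,\Lambda m+O(1)$.

**Step 5: contradiction.** Since $z=\pi_{hA}y$, Lemma 1(a) gives
$$d(z,y_t)\le d(y,y_t)+i(y_t,hA)\le(1+\varepsilon)mt+0.081\,\Lambda m+O(1).$$
Apply (2) and use $t\le606\Lambda$. We obtain
$$d(w,x_t)\le mt+0.09\,\Lambda m+O(1).$$
For large $m$ this contradicts (9). ∎

**Corollary 5.** *We have $h\in\mathcal T^\pm$ and $\sup_xd(fx,hx)<\infty$.*

*Proof.* Proposition 4 gives $|hx\setminus fx|\le m_0$ for all $x$. The family $hE$ is maximal non-crossing, so every arc of $fE\setminus hE$ crosses one of the finitely many arcs of $hE\setminus fE$. Each of these crosses only finitely many arcs of $fE$. Hence $hE$ and $E$ differ in finitely many arcs.

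By uniform continuity, $h$ therefore maps every sufficiently short standard dyadic interval onto a standard dyadic interval. It must map the two halves onto the two halves, and so on inductively. So $h$ is affine on each such interval, with slope $\pm2^k$. Thus $h\in\mathcal T^\pm$, and $d(fx,hx)\le2m_0$. ∎

## 5. The linear bound

Replacing $f$ by $h^{-1}f$, we may assume that $D=\max_xd(x,fx)$ is finite. We show that $D\le1140\,C$. Assume $D>0$, choose $x$ attaining the maximum, and put $y=fx$.

The set $x\setminus y$ has at least $D/2$ arcs. Since $n\ge2$ points of a circle span at most $2n-3$ non-crossing arcs, these arcs have at least $D/4$ endpoints. The graph with vertex set $V$ and edge set $x$ is 3-colourable. So there is a set $Q$ of $m\ge D/12$ such endpoints, no two of which are joined by an arc of $x$.

For each $q\in Q$ choose an arc $a_q=pq\in x\setminus y$. These $m$ arcs are distinct; call their set $A$. The lines $\ell_q\subset x^*$, $q\in Q$, are pairwise disjoint. Removing the edge $a_q$ cuts $\ell_q$ into two rays, which we label $+$ and $-$. Let $x_t^\pm$ be obtained from $x$ by performing, for all $q\in Q$, the fan move along the first $t$ edges of the ray labelled $\pm$. By the product formula,
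$$d(x_t^\pm,x_{t'}^\pm)=m|t-t'|,\qquad d(x_t^+,x_{t'}^-)=m(t+t').$$
The move associated with $a_q=pq$ removes arcs ending at $q$ and creates arcs ending at $p$.

In this section put $s=200$, $k=1000$ and $M=ks$.

**Claim.** *For each sign there is $t\le M$ with $|A\setminus f(x_t^\pm)|\le m/4+4C$.*

*Proof.* Drop the sign and put $y_t=f(x_t)$. Join $y_0,y_s,\dots,y_M$ by $k$ geodesic windows. Their total length is at most $(1+\varepsilon)mM+kC$.

Call a flip *good* if it removes an arc of $x\setminus x_M$ and creates an arc of $x_M\setminus x$, and *bad* otherwise. The two arcs of a good flip cross, so they come from the fan move of a single $a_q=pq$. One ends at $q$ and the other at $p$, so $a_q$ is present during that flip.

All but at most $2D$ of the $mM$ arcs of $x\setminus x_M$ lie in $y_0\setminus y_M$. The same holds for $x_M\setminus x$ and $y_M\setminus y_0$. So there are at most $2(\varepsilon mM+kC+2D)$ bad flips. Some window, from $y_t$ to $y_{t+s}$, has $\beta$ bad flips with
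$$\beta\le2\varepsilon ms+2C+4D/k.$$

At most $\beta$ arcs of $A\setminus y_t$ appear during this window, because a flip creating an arc of $A$ is bad. Suppose $r$ arcs of $A$ never appear in it. Their fan moves remove $rs$ arcs between $x_t$ and $x_{t+s}$. At least $rs-2D$ of these lie in $y_t\setminus y_{t+s}$, and in this window they can be removed only by bad flips. So $r\le(\beta+2D)/s$. Using $D\le12m$, we get
$$|A\setminus y_t|\le2\beta+2D/s\le(800\varepsilon+0.096+0.12)m+4C\le m/4+4C.\qquad∎$$

Let $u=f(x_t^+)$ and $v=f(x_{t'}^-)$ be given by the Claim. At least $m/2-8C$ arcs of $A$ lie in $u\cap v$, and none lies in $y$. By Lemma 1(b),
$$m-16C\le d(u,y)+d(y,v)-d(u,v)\le2\varepsilon m(t+t')+3C\le0.8\,m+3C.$$
So $m\le95\,C$ and $D\le12m\le1140\,C$. This proves Theorem A apart from uniqueness.

## 6. Exotic maps and uniqueness

Choose pairwise disjoint closed intervals $J_1,J_2,\dots$ of $S^1$. For each $j$, choose a quadrilateral $Q_j$ with vertices in $V\cap J_j$ and with at least one side not in $E$. Say that $Q_j$ is *present* in $x$ if its four sides lie in $x$. Only finitely many $Q_j$ are present in any $x\in X$.

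Define $f_I(x)$ by flipping the diagonal of every present $Q_j$ with $j\in I$. This does not change which quadrilaterals are present. So $f_If_J=f_{I\triangle J}$, and in particular $f_I^2=\mathrm{id}$.

**The maps $f_I$ are 2-bi-Lipschitz.** Let $x,x'$ be adjacent. If they differ by the diagonal of a present $Q_j$, their images are adjacent. Otherwise, the flip $x\to x'$ commutes with the flips in all $Q_j$ present in both $x$ and $x'$. At most one $Q_j$ is present in just one of $x,x'$, because the sides of the $Q_j$ are distinct and pairwise non-crossing. That quadrilateral costs at most one extra flip. Hence $d(f_Ix,f_Ix')\le2$. As $f_I$ is its own inverse, it is 2-bi-Lipschitz.

**For infinite $I$, $f_I$ is at infinite distance from the identity.** Any $n$ of the quadrilaterals $Q_j$, $j\in I$, are simultaneously present in some $x$. Then $d(x,f_Ix)\ge n$.

**For every $I$, $f_I$ is at infinite distance from every $g\in\mathcal T^\pm\setminus\{\mathrm{id}\}$.** Choose an interval $J$ with $gJ\cap J=\emptyset$. For any $n$, choose $x\in X$ such that $x\setminus E$ consists of $n$ arcs with both endpoints in $J$. Then $gx\setminus E$ contains at least $n-|g^{-1}E\setminus E|$ arcs with both endpoints in $gJ$.

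On the other hand, every arc of $f_I(x)\setminus E$ has an endpoint in $J$. Indeed, such an arc either lies in $x\setminus E$ or is a diagonal of a present $Q_j$. In the second case it shares an endpoint with a side of $Q_j$ lying in $x\setminus E$. Therefore
$$d(gx,f_Ix)\ge n-|g^{-1}E\setminus E|,$$
which is unbounded as $n\to\infty$.

This proves Theorem B. Taking $I=\emptyset$ in the last statement shows that distinct elements of $\mathcal T^\pm$ are at infinite distance from each other. This gives uniqueness and completes the proof of Theorem A. ∎
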